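\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innerrep}{Theorem}
\newenvironment{thmrep}[1]{\renewcommand\theinnerrep{#1}\innerrep}{\endinnerrep}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bZ{\mathbf{Z}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{\bfseries The sharp range of Poisson approximation\\ for the length spectrum of random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We count the closed geodesics of each combinatorial type on a random surface glued from $2N$ ideal triangles. For all types of length up to $(1-\varepsilon)\log N$, these counts are jointly close in total variation to independent Poisson variables. At length $(1+\varepsilon)\log N$ the distance tends to $1$. The range known before was $o(\log\log N)$. The proof combines switchings with the Poincar\'e inequality for the Poisson distribution.
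\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The random surfaces of Brooks and Makover \cite{BM} are obtained by gluing $2N$ ideal hyperbolic triangles, without shear, along a uniformly random pairing of their sides. The result is a hyperbolic surface with cusps whose genus $g$ is typically close to $N/2$. In this paper we determine how much of its length spectrum behaves like a family of independent Poisson variables.

A closed geodesic turns left or right in each triangle that it crosses. It thus spells a word $w$ in the matrices
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
and its length is $2\cosh^{-1}(\tr(w)/2)$. Both letters occur, and the word is defined up to rotation and reversal with the letters exchanged. Let $Z_{[w],N}$ be the number of unoriented primitive closed geodesics of class $[w]$. For a finite set $W$ of classes put $\bZ_{W,N}=(Z_{[w],N})_{[w]\in W}$, and let $\bZ_W$ be a vector of independent Poisson variables with means $\lambda_{[w]}=|[w]|/(2|w|)$. We write $m_W$ for the largest word length and $\ell_W$ for the largest hyperbolic length in $W$.

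Petri \cite{Petri} proved that $\bZ_{W,N}$ converges to $\bZ_W$ when $W$ is fixed. Petri and Th\"ale \cite{PT} used the Chen-Stein method to bound the total variation distance by $18|W|^3(6m_W)^{3m_W+4}/N$. This covers all geodesics of length $o(\log\log N)$, and we know of no later improvement for this model. Our main result reaches the logarithmic scale.

\begin{thmrep}{\ref{thm:main}}
Fix $\varepsilon>0$ and put $M_W=\min\{e^{\ell_W},2^{m_W}\}$. Uniformly over all $W$ with $M_W\le N^{1-\varepsilon}$,
\[
d_{mTV}(\bZ_{W,N},\bZ_W)\le N^{o(1)}\sqrt{M_W/N}.
\]
\end{thmrep}

Poisson approximation therefore holds for all geodesics of length up to $(1-\varepsilon)\log N$, or equivalently $(1-\varepsilon)\log g$. The constant $1$ cannot be improved.

\begin{thmrep}{\ref{thm:sharp}}
If $W$ contains all classes of hyperbolic length at most $\log N+2\log\log N+2$, or all classes of word length at most $\log_2N+2\log_2\log N+5$, then $d_{mTV}(\bZ_{W,N},\bZ_W)\to1$.
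\end{thmrep}

The corresponding question for random regular graphs goes back to Bollob\'as \cite{Bol}. On cubic graphs with $2N$ vertices, McKay, Wormald and Wysocka \cite{MWW} obtained Poisson approximation of the cycle counts up to length about $\frac12\log_2N$, where short cycles begin to overlap. Johnson \cite{Johnson} reached about $\frac23\log_2N$, and Yu \cite{Yu} recently treated noisy random lifts at logarithmic lengths. Our proof gives $(1-\varepsilon)\log_2N$ for cubic graphs (Corollary \ref{cor:graph}). Surfaces present a further difficulty: a geodesic of length close to $\log N$ can go deep into a cusp and cross almost $\sqrt N$ triangles. For Weil-Petersson random surfaces, a Poisson limit for bounded lengths is due to Mirzakhani and Petri \cite{MP}. Random constructions of surfaces with logarithmic systole appear in \cite{LP,Cai}.

As in \cite{MWW,Johnson}, we use switchings to compare the probabilities of count vectors that differ in one entry. In our range a geodesic may be entirely covered by other short geodesics, so it cannot be removed alone. We therefore cut it at one edge and then create new copies, at random places, of the other geodesics destroyed by the cut. The law of the resulting surface has a density $\rho$ with respect to the uniform law. We show that the variance of $\rho$ is about $|w|/N$ on average, because the procedure makes only a few switchings and $\rho$ is insensitive to each of them. The Poincar\'e inequality then allows us to sum these variances rather than their square roots. This use of a discrete Fisher information follows Kontoyiannis, Harremo\"es and Johnson \cite{KHJ}.

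Section \ref{sec:geom} contains the geometric background and Section \ref{sec:prob} the probabilistic tools. The results are stated and proved in Section \ref{sec:result}.

\section{Geometric background: Random surfaces}\label{sec:geom}

\subsection{The model of Brooks and Makover}

Put $n=6N$. The sides of the triangles carry the \emph{labels} $1,\dots,n$, and $\sigma$ is the permutation that rotates the three labels of each triangle. A \emph{gluing} is a fixed-point-free involution $\tau$ of the labels, chosen uniformly from the set $\Omega_N$ of all gluings. We regard it as a cubic graph whose vertices are the triangles and whose edges are the pairs $\{x,x\tau\}$. The \emph{rank} of a graph is its first Betti number.

The group $\Gamma=\langle\sigma,\tau\mid\sigma^3,\tau^2\rangle\cong\mathrm{PSL}_2(\mathbb Z)$ acts on the labels from the right, and we put $L=\tau\sigma$ and $R=\tau\sigma^{-1}$. Write $\fix(\gamma)$ for the number of labels fixed by $\gamma\in\Gamma$. Non-trivial elements of finite order are conjugate to $\sigma^{\pm1}$ or $\tau$ and fix no label. Every element of infinite order is conjugate to a word in $L$ and $R$. It is \emph{hyperbolic} if both letters occur and \emph{parabolic} otherwise.

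\subsection{Geodesics and walks}

The \emph{walk} from $x$ with word $v=v_1\cdots v_k$ is the sequence $x_0=x$, $x_i=x_{i-1}v_i$. Step $i$ crosses the edge at $x_{i-1}$ and then makes the turn $v_i$. At time $i$ the walk visits the triangle of $x_i$. Reversing a walk replaces a sequence of turns $v$ by $v^*$, which is $v$ read backwards with the letters exchanged. The class $[w]$ consists of the rotations of $w$ and $w^*$.

A \emph{cycle} is a closed walk with hyperbolic word that is not a repetition of a shorter closed walk, taken up to starting point and direction. Cycles correspond to unoriented primitive closed geodesics on the cusped surface; see \cite[Section 2.3]{PT}. A cycle of class $[w]$ has $2|w|$ parametrizations as a walk, and each word of $[w]$ occurs in $1/\lambda_{[w]}$ of them. In particular $\lambda_{[w]}\le1$. A \emph{face} is a closed walk with word $L^c$ or $R^c$. A walk \emph{runs round a face} if some of its consecutive steps cross the edges of a face in order.

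A \emph{syllable} of a word is a maximal run of equal letters. Time $i$ is a \emph{corner time} if $v_i\ne v_{i+1}$, and is \emph{inner} if $v_{i-1}=v_i=v_{i+1}$. For cycles these notions are understood cyclically. Let $D_w$ be the number of pairs of inner times of $w$ that lie in different syllables.

\subsection{Counting words}

From now on we fix $\varepsilon>0$ and a set $W$ of hyperbolic classes with $M_W\le N^{1-\varepsilon}$. We put
\[
T=2\sqrt{M_W},\qquad \delta=T^2/N\le4N^{-\varepsilon},\qquad \theta_w=(|w|+D_w)/n.
\]
We write $A\preceq B$ if $A\le N^{o(1)}B$, uniformly in $W$ and in the words and labels involved. Implied constants may depend on $\varepsilon$. A \emph{word of $W$} is a word whose class lies in $W$.

\begin{lemma}\label{lem:words}
\begin{itemize}
\item[(a)] Words of $W$ have length at most $T$ and $O(\log N)$ syllables, and $1/\lambda_{[w]}=O(\log N)$.
\item[(b)] We have $\sum_{[w]\in W}\theta_w\preceq\delta$.
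\item[(c)] There is a set $\cH$ of words, closed under prefixes and with $|\cH|\preceq T$, such that every proper subword of a word of $W$ has the form $p$ or $pXq$, where $X$ is a letter and $p,q^*\in\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
If $w$ is a $j$-th power with $j$ maximal, then $1/\lambda_{[w]}\le2j$, and $j$ is at most the number of syllables. If $M_W=2^{m_W}$, everything is clear, with $\cH$ the set of words of length at most $m_W/2$.

Otherwise all traces are at most $T$. Inserting a letter into a hyperbolic word raises its trace, so $|w|\le T$. Put $d(p)=p_{11}p_{22}$. Then
\[
d(pq)\ge d(p)d(q),\qquad d(p^*)=d(p),\qquad d(p)\le\tr(p)^2/4,\qquad d(LR)=2,
\]
and (a) follows.

A word is determined by its matrix, and a hyperbolic word has $p_{12}p_{21}=d(p)-1\ge1$. By the divisor bound, $\preceq1$ hyperbolic words have given diagonal entries of size at most $T$. So $W$ has $\preceq T^2$ words, and $\sum_{[w]\in W}|w|\preceq T^2$ by (a). Cutting $w$ at a pair of times counted by $D_w$ gives hyperbolic words $p,q$ with $p_{11}q_{11}\le T$ and $p_{22}q_{22}\le T$. There are $\preceq T^2$ such pairs $(p,q)$, and each arises $O(\log N)$ times. This proves (b).

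For (c), take $\cH=\{p:|p|\le T,\ d(p)\le T\}$. The same count gives $|\cH|\preceq T$. Let $p$ be the longest prefix in $\cH$ of the given subword. If the subword is $pXq$, then $d(pX)>T$, and hence $d(q)\le T$.
\end{proof}

The \emph{ball} about a triangle is the union of the walks leaving it whose turns between consecutive edges spell a word of $\cH$. It has $\preceq T$ edges. By (c),
\begin{equation}\label{eq:ball}
\begin{minipage}{0.85\textwidth}
a walk whose turns between consecutive edges form a proper subword of a word of $W$ lies in the union of the balls about its first and last triangles.
\end{minipage}
\end{equation}
In particular, a cycle with class in $W$ lies in the ball about each of its triangles.

\section{Probabilistic background: Approximation and exploration}\label{sec:prob}

\subsection{A criterion for Poisson approximation}

The Poisson law $\pi$ with mean $\lambda$ satisfies the Poincar\'e inequality \cite{Klaassen}
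\begin{equation}\label{eq:poincare}
\operatorname{Var}_\pi(f)\le\lambda\sum_{j\ge0}\pi(j)\big(f(j+1)-f(j)\big)^2.
\end{equation}
We combine it with a chain rule for the Hellinger distance, similar to that of Jayram \cite{Jayram}.

\begin{proposition}\label{prop:criterion}
Let $Z_1,\dots,Z_d$ be non-negative integer-valued variables on a finite probability space. Let $\lambda_i\in(0,1]$ and $Z^{(i)}=(Z_1,\dots,Z_i)$. Suppose that there are random variables $\rho_i\ge0$ and numbers $\eta_i$ such that
\[
\EE\big[\rho_i\,\varphi(Z^{(i)})\big]\le\lambda_i^{-1}\EE\big[Z_i\,\varphi(Z^{(i)}-e_i)\big]\quad\text{for all }\varphi\ge0,
\]
\[
\lambda_i^{-1}\EE Z_i-\EE\rho_i\le\eta_i\qquad\text{and}\qquad\EE(\rho_i-1)^2\le\eta_i.
\]
Then $(Z_1,\dots,Z_d)$ is within total variation distance $O\big((\sum_i\eta_i)^{1/2}\big)$ of a vector of independent Poisson variables with means $\lambda_i$.
\end{proposition}

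\begin{proof}
Fix $i$ and write the values of $Z^{(i)}$ as $(z,j)$, where $j$ is the last entry. Let $\mu$ be the law of $Z^{(i)}$, let $\pi_i$ be the Poisson law with mean $\lambda_i$, and put
\[
\alpha(z,j)=(j+1)\mu(z,j+1)/\lambda_i,\qquad\beta(z,j)=\EE\big[\rho_i;\,Z^{(i)}=(z,j)\big].
\]
The hypotheses give $\beta\le\alpha$, $\sum(\alpha-\beta)\le\eta_i$ and $\sum(\beta-\mu)^2/\mu\le\eta_i$. Hence $\sum(\sqrt\alpha-\sqrt\mu)^2\le4\eta_i$. Apply \eqref{eq:poincare} to $f(j)=(\mu(z,j)/\pi_i(j))^{1/2}$ and sum over $z$. This gives
\[
\EE[1-a_i^2]\le4\eta_i,\qquad\text{where }a_i=\sum_j\big(\mu(j\mid Z^{(i-1)})\,\pi_i(j)\big)^{1/2}\le1.
\]

Put $\Theta=4\sum\eta_i$, which we may assume is at most $1$, and $Y_i=\big(\pi_i(Z_i)/\mu(Z_i\mid Z^{(i-1)})\big)^{1/2}-1$. Given $Z^{(i-1)}$, the variable $Y_i$ has mean $-(1-a_i)$ and second moment at most $2(1-a_i)$. Thus $\EE\sum Y_i^2\le2\Theta$ and, by orthogonality of martingale increments, $\EE|\sum Y_i|\le\Theta+\sqrt{2\Theta}$. The distance in question equals $\EE\big(1-\prod(1+Y_i)^2\big)_+$. Some $Y_i$ is below $-1/2$ with probability at most $8\Theta$. Otherwise we use $\log(1+y)\ge y-y^2$. The distance is therefore at most $8\Theta+2\EE|\sum Y_i|+2\EE\sum Y_i^2=O(\sqrt\Theta)$.
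\end{proof}

\subsection{Exploring a random gluing}

Following Broder and Shamir \cite{BS}, we reveal the edges of $\tau$ as walks need them. A triangle is \emph{seen} if it meets a revealed edge or has been designated as an endpoint. A \emph{collision} is a new edge that lands in a seen triangle. The rank of the revealed graph is at most the number of collisions. We shall only reveal $\preceq T$ edges, so a new edge lands on a given label with conditional probability $O(1/n)$. Hence, for fixed $r$,
\begin{equation}\label{eq:coll}
\PP[\text{at least $r$ collisions}]\preceq\delta^r.
\end{equation}
In particular, the number of collisions is bounded outside an event whose probability is less than any prescribed power of $1/N$.

We need to know that a long walk ends at a prescribed label with probability $\preceq1/n$, even if it meets itself on the way. Call a word \emph{tame} if it has length at most $2T$ and $O(\log N)$ syllables. Let $P$ be the graph, possibly empty, revealed by $O(1)$ walks with tame words and $O(1)$ collisions. Designate the triangles of two labels $x,y$ as seen, and explore the walk from $x$ with a tame word $v=v_1\cdots v_k$. If it ends at $y$ and is not contained in $P$, then it has a collision. A collision at step $i$ is a \emph{trap} if $i$ is a corner time, the edge does not land in the triangle of $y$, and the rest of the walk runs round a face.

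\begin{lemma}\label{lem:last}
Fix $r\ge1$. Given $P$, the probability that $x_k=y$, that the walk has at least $r$ collisions, and that the last one is not a trap is $\preceq\delta^{r-1}/n$.
\end{lemma}

\begin{proof}
By \eqref{eq:coll} we may condition on the history up to a bounded number of collisions. It then suffices to show that, with probability $\preceq1/n$, the next collision is the last, is not a trap, and leads to $y$.

Let $i_0$ be the next step that needs a new edge. Let $Q$ be the revealed graph, extended by a path through new triangles that carries the steps $i_0,\dots,k$. The next collision is specified by its step $i$ and the label $z$ on which it lands, and $z$ is unmatched in $Q$. Each pair $(i,z)$ has probability $O(1/n)$, so we must show that $\preceq1$ pairs are possible. Put $e=\{x_{i-1},z\}$. After step $i$ the walk stays in the graph $H$ obtained from $Q$ by deleting the edges of steps $i,\dots,k$ and adding $e$.

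A \emph{corner} of $Q$ is the middle edge of a three-edge walk in $Q$ with two different turns. Call a triangle \emph{busy} if it is within distance $3$ in $Q$ of a corner, a loop, a triangle of degree other than $2$, or the triangle of $y$. Call a time \emph{special} if it is within $10$ of $i_0$, of $k$, or of a corner time. Since $Q$ is a union of $O(1)$ tame walks and has bounded rank, there are $O(\log N)$ busy triangles and special times.

Suppose that $e$ is not used in steps $i+1,\dots,h$. Then $(h,x_h)$ determines $(i,z)$: follow $v$ backwards in $Q$ until an unmatched label is met. Call $(i,z)$ \emph{anchored} if there is such an $h$ that is special and has $x_h$ in a busy triangle. There are $\preceq1$ anchored pairs.

Consider a pair that is not anchored. Then $e$ is used again, since otherwise we could take $h=k$. Let $t>i$ be the first step that uses it. The steps $i+1,\dots,t-1$ pass no corner of $Q$, so
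\begin{equation}\label{eq:mono}
v_{i+1}=\dots=v_{t-2}.
\end{equation}
Let $\Delta$ be the triangle of $z$.

\emph{Case 1: $\Delta$ is not busy.} Then $\Delta$ lies inside an arc of $Q$ along which all turns agree. A turn from $z$ onto this arc is opposite to the turns of the arc in the direction of travel.

If $\Delta$ contains $x_{i-1}$, then $i$ determines $z$. Moreover $i$ is special, because either $i=i_0$ or one of $v_{i-1},v_{i+1}$ differs from $v_i$. This gives $\preceq1$ pairs.

Otherwise, a walk that enters $\Delta$ through $z$ must follow the arc for two steps, and so changes letter. The same holds in reverse for a walk that leaves through $z$. Thus $i$ is a corner time and $t$ is special. If step $t$ crosses $e$ in the same direction as step $i$, then $x_{t-1}=x_{i-1}$. So $(i,t)$ determines $z$, which gives $\preceq1$ pairs. If it crosses $e$ in the opposite direction, then the steps $i+1,\dots,t-1$ lead from $\Delta$ back to $\Delta$. By \eqref{eq:mono} they return through the other edge of the arc and form a face. This is a trap.

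\emph{Case 2: $\Delta$ is busy.} There are $\preceq1$ choices of $z$, so we may assume that $i$ is not special. Say $v_i=L$, and let $j$ be the last time of its syllable. The triangles visited at times $i-3,\dots,i-1$ are new and not busy. Also $t\le j+2$, since otherwise $h=j$ would anchor the pair.

If step $t$ crosses $e$ backwards, the walk must continue backwards along step $i-1$, so $v_t=R$. Then $t>j$, and $h=t-1$ anchors the pair, a contradiction. Hence $x_{t-1}=x_{i-1}$ and $v_{t-1}=L$, which forces $t-1\le j$. The walk therefore winds round an $L$-orbit of length $c=t-i$ until time $j$.

This orbit consists of the labels $z\sigma L^s$ with $0\le s<c$, computed in $Q$, and the last of them is $x_{i-1}$. The sequence $(z\sigma L^s)_s$ in $Q$ has no repetitions and does not depend on $i$. Increasing $i$ within its syllable moves $x_{i-1}$ along this sequence. So $c=i+\kappa$, where $\kappa$ depends only on $z$ and $j$.

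At time $j$ the walk is either within one step of its end or at a corner of $H$. Thus $x_j$ equals $x_{i-1}$ or lies within distance $2$ of a busy triangle. Hence $j-i\equiv s\pmod c$ for some $s\le j-i$, where $s$ is $-1$ or one of $O(\log N)$ numbers determined by $z$. It follows that $c$ divides the positive integer $j+\kappa-s=O(T)$. For each of the $\preceq1$ triples $(z,j,s)$, the divisor bound leaves $\preceq1$ values of $c$, and hence of $i$.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $\gamma\in\Gamma$ be conjugate to a tame word. Then $\EE\fix(\gamma)\preceq1$. If $\gamma$ is hyperbolic, then $\EE[\fix(\gamma)^j]\preceq1$ for every fixed $j$.
\end{lemma}

\begin{proof}
We may assume that $\gamma=v$ is a tame word. Let $P$ be as above and let $x=y$ be uniform. We claim that, with probability $\preceq1/n$, the walk closes and is not contained in $P$. By Lemma \ref{lem:last} we need only consider the case where the last collision is a trap.

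A trap does not land in the triangle of $x$, yet the closed walk uses two labels of this triangle. So either the triangle meets $P$, which has probability $O(T/n)$, or the walk returns to it before the trap. A collision at a corner time has probability $\preceq T/n$. Applying Lemma \ref{lem:last} to the prefixes of $v$, we see that a return also has probability $\preceq T/n$. In both cases a further collision at a corner time is then needed. The total is $\preceq T^2/n^2\le1/n$, which proves the claim. Taking $P$ empty gives the first statement.

If $v$ is hyperbolic, a closed walk contained in $P$ passes a corner of $P$ at a prescribed time. So there are $O(\log N)$ such walks. Explore from $j$ independent uniform labels in turn, discarding by \eqref{eq:coll} an event of probability at most $n^{-j}$. Each walk closes with conditional probability $\preceq1/n$. Thus $n^{-j}\EE[\fix(v)^j]\preceq n^{-j}$.
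\end{proof}

\section{The length spectrum}\label{sec:result}

\subsection{The main results}

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. Uniformly over all sets $W$ of hyperbolic classes with $M_W=\min\{e^{\ell_W},2^{m_W}\}\le N^{1-\varepsilon}$,
\[
d_{mTV}(\bZ_{W,N},\bZ_W)\le N^{o(1)}\sqrt{M_W/N}.
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
If $W$ contains all hyperbolic classes of length at most $\log N+2\log\log N+2$, or all hyperbolic classes of word length at most $\log_2N+2\log_2\log N+5$, then $d_{mTV}(\bZ_{W,N},\bZ_W)\to1$.
\end{theorem}

\begin{corollary}\label{cor:graph}
Let $C_k$ be the number of simple cycles of length $k$ in a uniformly random simple cubic graph on $2N$ vertices. If $2^r\le N^{1-\varepsilon}$, then $(C_3,\dots,C_r)$ is within total variation distance $N^{o(1)}\sqrt{2^r/N}$ of a vector of independent Poisson variables with means $2^k/(2k)$.
\end{corollary}

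\begin{remark}
Theorems \ref{thm:main} and \ref{thm:sharp} locate the threshold to first order only. We do not claim that the rate is optimal, and for fixed $W$ the rate $O(1/N)$ of \cite{PT} is better. If one records only the lengths and forgets the words, Theorem \ref{thm:main} still applies, but Theorem \ref{thm:sharp} need not. All statements concern the cusped surface, on which the words determine the lengths exactly.
\end{remark}

\subsection{Regular cycles}

A cycle is \emph{regular} if any two visits to the same triangle occur at inner times of the same syllable. This depends only on the edges and turns of the cycle. A regular cycle never crosses an edge twice in the same direction. Otherwise, by going backwards from both crossings, we would find that the first triangle of the syllable is visited twice.

\begin{proposition}\label{prop:regular}
The probability that some cycle with class in $W$ is not regular is $\preceq\delta$.
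\end{proposition}

\begin{proof}
Suppose first that such a cycle runs round a face, which we may take to be an $L$-orbit of length $c\le T$. Let $x$ be one of its $c$ labels. By \eqref{eq:ball}, the face and the ball about the triangle of $x$ together have rank at least $2$. Explore the face and then the ball. By Lemma \ref{lem:last} and \eqref{eq:coll}, this event has probability $\preceq\delta/n$ for given $x$ and $c$. The expected number of such faces is $\preceq\sum_{c\le T}\delta/c\preceq\delta$.

It remains to consider cycles that run round no face, so that no traps occur. Fix $w$, of length $k$, and a starting label. Suppose that the closed walk visits a triangle at two prescribed times, and that the loop between these visits misses some edge of the cycle. Apply Lemma \ref{lem:last} to the loop, and then to the rest of the walk with $P$ equal to the loop. This shows that the event has probability $\preceq1/n^2$.

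Call a time \emph{splitting} if, in one of the two directions, the walk returns to the same triangle in fewer than $k$ steps, and the loop up to the first return misses an edge of the cycle. A given time is splitting with probability $\preceq k/n^2$. We claim that if a triangle visited at a non-inner time is visited twice, then one of $O(\log^2N)$ times depending only on $w$ is splitting.

After rotating and perhaps reversing, the time in question is $0$ and $w_k\ne w_1$. Suppose that time $0$ is not splitting, and let $j<k$ be the first return. The first $j$ steps cover the whole cycle, and the initial triangle has degree $2$ in it. Hence $x_j=x_0$ and $w_j=w_k$.

As the cycle is not a repetition, there is a first $h>j$ with $w_h\ne w_{h-j}$, the indices being read cyclically. The triangle visited at time $h$ has degree $3$ in the cycle. So it is visited at least twice during $(0,j)$, once at the time $h'\equiv h\pmod j$. A loop between these visits misses the first edge, and thus $h'$ is splitting. Now either $h'=1$, or $w_{j+1}=w_1\ne w_j$ and $j$ is a corner time. Since $w$ and $j$ determine $h'$, the claim follows.

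Suppose finally that the triangles at non-inner times are visited only once, but that the cycle is not regular. Then two times counted by $D_w$ share a triangle. The loop between them misses the triangle at some non-inner time, and hence an edge. So this has probability $\preceq D_w/n^2$. Summing over the starting label gives $\preceq\theta_w$ in total, and Lemma \ref{lem:words}(b) completes the proof.
\end{proof}

\subsection{Switchings}

Let $u$ be a word of $W$ of length $k$, with last letter $\tau\sigma^{s}$, and put $\bar u=\sigma^su_1\cdots u_{k-1}$. For a label $y$ put
\[
b=y\sigma^{-s},\qquad a=yu_1\cdots u_{k-1}=b\bar u.
\]
The walk from $y$ with word $u$ is closed exactly when $a\tau=b$. The \emph{switching} at $(a,b)$ replaces the edges $\{a,a\tau\}$ and $\{b,b\tau\}$ by $\{a,b\}$ and $\{a\tau,b\tau\}$. We denote the resulting gluing by $\tau^+$.

Call $(\tau,y)$ \emph{$u$-closable} if $a$ and $b$ lie on different edges, the first $k-1$ steps use neither of these edges, and the walk is a regular cycle in $\tau^+$. Putting $f=a\tau$ gives a bijection
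\begin{equation}\label{eq:bij}
(\tau,y)\longleftrightarrow(\tau^+,y,f).
\end{equation}
On the left are the closable pairs. On the right are the triples in which the walk from $y$ is a regular cycle that uses its last edge once, and $f$ is a label on no edge of this cycle. The inverse is the switching at $(a,f)$, which we call \emph{opening with $f$}.

Let $\cN(u,y)$ be the union of the first $k-1$ edges of the walk and the balls about the triangles of $a,a\tau,b,b\tau$. It is traced from $y$ by $\preceq T$ elements of $\Gamma$, each of which permutes the labels. So it has $\preceq T$ edges, and each triangle lies in $\cN(u,y)$ for $\preceq T$ labels $y$. The use of balls of bounded rank below is in the spirit of \cite{Bordenave}.

\begin{lemma}\label{lem:good}
There are a constant $K$, a number $\Lambda\preceq1$ and an event $\cG$ of probability at least $1-N^{-10}$, for large $N$, on which the following hold for all words $u,w$ of $W$.
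\begin{itemize}
\item[(i)] Each triangle lies on at most $K$ regular cycles with class in $W$.
\item[(ii)] We have $\fix(u)\le\Lambda$, and $\fix(\bar w\bar u^{-1})\le\Lambda$ whenever $\bar w\bar u^{-1}$ is hyperbolic.
\item[(iii)] The graph $\cN(u,y)$ is a tree for at least $3n/4$ labels $y$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:coll} we may assume that all balls have rank at most some constant $r$. After hanging trees are removed, a ball consists of at most $3r$ arcs. A regular cycle is a cyclic sequence of distinct directed arcs, so \eqref{eq:ball} gives (i).

The hyperbolic elements in (ii) are conjugate to tame words, and there are $O(N^2)$ of them. Thus (ii) follows from Lemma \ref{lem:fix} and Markov's inequality.

For (iii), explore $\cN(u,y)$ for $j$ independent uniform labels in turn. Each is a tree unless it starts in a seen triangle or has a collision, which has conditional probability $\preceq\delta$. So the proportion of exceptional labels has $j$-th moment $\preceq\delta^j$. Take $j$ large and sum over $u$.
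\end{proof}

\subsection{Removing one cycle}

Order $W$ so that word length does not decrease. Fix $[w]\in W$, put $k=|w|$, and choose the representative so that $w_{k-1}\ne w_k$. A regular cycle with word $w$ then uses its last edge once.

In this subsection a \emph{short} cycle is a regular cycle whose class is $[w]$ or precedes it. Let $Z=(Z_{[u]})$ be the vector of the numbers of short cycles in these classes. Let $X=Z_{[w]}/\lambda_{[w]}$, which is the number of labels from which $w$ traces a regular cycle.

\begin{proposition}\label{prop:remove}
There is a function $\rho\ge0$ on $\Omega_N$ such that
\begin{equation}\label{eq:dom}
\EE[\rho\,\varphi(Z)]\le\EE[X\varphi(Z-e_{[w]})]\quad\text{for all }\varphi\ge0,
\end{equation}
and such that $\EE X-\EE\rho\preceq\theta_w$ and $\EE(\rho-1)^2\preceq\theta_w$.
\end{proposition}

We construct $\rho$ first, and then prove the estimates in four lemmas.

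Let $u$ belong to the class of a coordinate of $Z$. A $u$-closable pair $(\tau,y)$ is \emph{clean} if no short cycle of $\tau$ uses a deleted edge and no short cycle of $\tau^+$ uses $\{a\tau,b\tau\}$. The switching then destroys no short cycle, and it creates exactly those through $\{a,b\}$. A clean pair is \emph{pure} if only one short cycle is created.

A clean pair $(\tau,x)$ for the word $w$ is \emph{good} if the following hold for the short cycles created besides the one traced by $w$ from $x$.
\begin{itemize}
\item[(G1)] There are at most $K$ of them.
\item[(G2)] Each uses $\{a,b\}$ once.
\item[(G3)] If $u$ is the word of one of them, read so that its last step goes from $a$ to $b$, then $\bar w\bar u^{-1}$ is not parabolic.
\end{itemize}
For a good pair, let $A(\tau,x)$ be the ordered list of their classes, with multiplicity. The element in (G3) is non-trivial and fixes $b$ in $\tau$, so it is hyperbolic. The label $b$ determines $x$. Hence, by Lemma \ref{lem:good}(ii),
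\begin{equation}\label{eq:spread}
\#\{x:(\tau,x)\text{ is good and }[u]\text{ occurs in }A(\tau,x)\}\le\Lambda\,|[u]|\qquad\text{for }\tau\in\cG.
\end{equation}

Put $m=\lceil\log^2N\rceil$. A \emph{run} starts from a gluing $\tau^+$ and a label $x$ from which $w$ traces a regular cycle, and proceeds as follows.
\begin{itemize}
\item[1.] Draw uniform labels $f$ until opening with $f$ gives a clean pair $(\tau_0,x)$. Abort if this pair is not good. Otherwise let $A(\tau_0,x)=([u_1],\dots,[u_j])$, and abort if $Z_{[u_i]}(\tau^+)>\Lambda$ for some $i$.
\item[2.] For $i=1,\dots,j$, draw a uniform word $u\in[u_i]$ and a uniform label $y$ until $(\tau_{i-1},y)$ is pure for $u$ and the switched gluing $\tau_i$ is such that $(\tau_i,x)$ is good with the same list.
\end{itemize}
We also abort if any of these searches has not succeeded after $m$ draws. A completed run outputs $\tau_j$, and $Z(\tau_j)=Z(\tau^+)-e_{[w]}$. Define
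\[
\rho(\tau)=\sum_{(\tau^+,x)}\PP[\text{the run from $(\tau^+,x)$ outputs }\tau].
\]
Then \eqref{eq:dom} holds. We give each starting pair the \emph{mass} $1/|\Omega_N|$. All runs together then have mass $\EE X$, and the completed runs have mass $\EE\rho$.

\begin{lemma}\label{lem:bounded}
We have $\rho\preceq1$. Moreover, for each $i$, the runs that pass the tests of Step 1 and reach a given pair $(\tau_i,x)$ have mass $\preceq1/(n|\Omega_N|)$.
\end{lemma}

\begin{proof}
A search selects each acceptable option with probability $t$ divided by the number of all options, where $t\le m$ is the expected number of draws. Write $t_0,\dots,t_j$ for these expectations. We reverse the run using \eqref{eq:bij}. The output $\tau$ and the label $x$ determine the list $A(\tau,x)$. The cycles created in Step 2 are still present in $\tau$, because later switchings are clean. Thus
\begin{equation}\label{eq:rho}
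\rho(\tau)=\frac1n\sum_x\ \sum_{(u_i',y_i)_{i\le j}}\ \frac1{n^j}\sum_{f_1,\dots,f_j}\mathbf 1[\text{the reversed sequence is a completed run}]\ t_0\prod_{i=1}^j\frac{t_i}{|[u_i]|}.
\end{equation}
Here $(u_i',y_i)$ ranges over the parametrizations of the short cycles of class $[u_i]$ in $\tau$, and $f_i$ is the label used to open the $i$-th cycle. Non-zero terms have $Z_{[u_i]}(\tau)\le\Lambda$, so there are at most $2|u_i|\Lambda$ such parametrizations. Since $2|u_i|/|[u_i]|=O(\log N)$ and $j\le K$, each $x$ contributes $\preceq1/n$. The same count applies to partial runs.
\end{proof}

\begin{lemma}\label{lem:mass}
We have $\EE X\le1+O(k/n)$ and $1-\EE\rho\preceq\theta_w$.
\end{lemma}

\begin{proof}
In \eqref{eq:bij} there are between $n-2k$ and $n$ choices of $f$. So $\EE X\le1+O(k/n)$, and $\EE X$ is at least the probability that a uniform pair $(\tau,x)$ is closable. This pair is closable unless $xw=x$, or the first $k-1$ steps visit one triangle at a pair of times forbidden by regularity. There are $\preceq k+D_w$ such pairs of times. For each pair $i<i'$, the uniform label $x_i$ is fixed by one of the three non-trivial elements $w_{i+1}\cdots w_{i'}\sigma^s$. By Lemma \ref{lem:fix}, $1-\EE X\preceq\theta_w$.

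It remains to show that aborted runs have mass $\preceq k/n$. Since $X\le n$, and by Lemma \ref{lem:bounded}, we may assume that $\tau^+$ and all $\tau_i$ lie in $\cG$. Then (G1) and the bounds $Z_{[u_i]}\le\Lambda$ hold.

\emph{The search in Step 1.} By Lemma \ref{lem:good}(iii), at least half of the labels $f$ have the following property in $\tau^+$: the balls about the two ends of the edge at $f$ form a tree disjoint from $\cN(w,x)$. By \eqref{eq:ball}, no short cycle of $\tau^+$ uses this edge.

Suppose that, after opening with $f$, a short cycle uses one of the two new edges. Cut it at all passages through these edges. Some piece starts at the triangle of $f$ or of $f\tau^+$. By \eqref{eq:ball} it cannot end at the triangle of $a$ or $b$. So it is a walk in the tree that avoids the edge at $f$ and returns to an end of that edge. This is impossible. Thus $f$ is acceptable, and the search fails with probability at most $2^{-m}$.

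\emph{The searches in Step 2.} For each $u$, at least half of the labels $y$ are such that $\cN(u,y)$ is a tree disjoint from $\cN(w,x)$ in $\tau_{i-1}$. Such a pair is closable, and no short cycle uses a deleted edge.

Removing the two deleted edges splits the tree into three parts. One contains $a$ and $b$, one contains $a\tau_{i-1}$, and one contains $b\tau_{i-1}$. Cut a newly created short cycle at the new edges. By \eqref{eq:ball} each piece lies in one part, so it must be the path between $a$ and $b$. Hence the pair is pure.

By \eqref{eq:ball} again, the goodness of $(\tau_{i-1},x)$ and its list are determined by $\cN(w,x)$, which the switching leaves unchanged. So this search also fails with probability at most $2^{-m}$.

\emph{Conditions (G2) and (G3).} Each pair $(\tau_0,x)$ is reached with mass at most $m/(n|\Omega_N|)$. It therefore suffices to bound the probability that a uniform pair is clean and violates one of these conditions. The labels $a$, $b$ and $x_h$ are then uniform given the gluing.

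If a regular cycle uses $\{a,b\}$ twice, it does so in opposite directions within one syllable. The loop between the two passages shows that $a$ or $b$ is fixed in $\tau_0$ by $\sigma^s(\tau\sigma^s)^h$, for some $s=\pm1$ and $1\le h\le k$. By Lemma \ref{lem:fix} this has probability $\preceq k/n$.

Suppose that (G2) holds and (G3) fails. The two paths from $b$ to $a$ given by $\bar w$ and $\bar u$ form a loop in $\tau_0$. After all backtracking is cancelled, this loop is a face of some length $c\le2k$. Since $|u|\le k$, at least $c/2$ of its steps are consecutive steps of the walk with word $w$. So for some multiple $h\le k$ of $\lceil c/2\rceil$, the label $x_{h-1}$ is fixed by $L^c$ or $R^c$. By Lemma \ref{lem:fix} this has probability $\preceq\sum_{c\le2k}k/(cn)\preceq k/n$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\nu$ be a symmetric measure on pairs $(\tau,\tau')$ of gluings. Suppose that, for every gluing $\tau$ and every label $z$,
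\[
\nu\{(\tau,\tau'):z\tau'\ne z\tau\}=O\big(1/(n|\Omega_N|)\big).
\]
Then $\int|\rho(\tau)-\rho(\tau')|\,d\nu\preceq k/n$.
\end{lemma}

\begin{proof}
We evaluate \eqref{eq:rho} by a randomized procedure with a seed $\xi$ independent of $\tau$. Draw $x$, test whether $(\tau,x)$ is good, and compute its list. Find the short cycles in the listed classes, returning $0$ if one of these classes has more than $\Lambda$. For each of the at most $\Lambda^K$ choices of cycles, draw uniform parametrizations and labels $f_i$, reverse the switchings, and test the conditions of the run. Estimate each $t_i$ by the number of draws in an independent simulation of that search. Adding the terms, with the factors $2|u_i|/|[u_i]|$, gives a function $0\le\Phi\preceq1$ with $\rho(\tau)=\EE_\xi\Phi(\tau,\xi)$.

The procedure performs $\preceq1$ operations on $\tau$ or on gluings already constructed from it. Each operation is of one of three kinds:
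\begin{itemize}
\item following a walk of length at most $k$;
\item making a switching;
\item listing the short cycles through an edge or in a class, with the answer `too many' if their number exceeds a given cap, which is $\preceq1$.
\end{itemize}
Record the labels of all edges that are followed or switched, and of all listed cycles. When a cap is exceeded, record one more cycle than the cap, chosen by a fixed rule. This gives a set $E(\tau,\xi)$ of $\preceq k$ labels.

Let $D=\{z:z\tau\ne z\tau'\}$, and suppose that $D$ avoids $E(\tau,\xi)\cup E(\tau',\xi)$. By induction on the operations, corresponding auxiliary gluings agree outside $D$ and all answers coincide. Indeed, a cycle recorded for either gluing is present in the other. So the two lists are either both too long, or both complete and equal. Thus $\Phi(\tau,\xi)=\Phi(\tau',\xi)$. By the hypothesis and by symmetry, for each $\xi$ the remaining pairs have $\nu$-measure $\preceq k/n$.
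\end{proof}

\begin{lemma}\label{lem:variance}
We have $\EE\rho^2-\EE\rho\preceq k/n$.
\end{lemma}

\begin{proof}
The quantity $\EE\rho^2$ is the integral of $\rho(\tau_j)$ over the completed runs. Add to each run an independent uniform label $f_*$, and let $\tau_*$ be obtained from $\tau^+$ by opening with $f_*$. The runs for which $f_*$ lies on the cycle have mass $O(k/n)$, and we discard them using $\rho\preceq1$. By \eqref{eq:bij}, each value of $\tau_*$ has mass at most $1/|\Omega_N|$. So the integral of $\rho(\tau_*)$ is at most $\EE\rho$. It remains to bound the changes of $\rho$ along $\tau_*,\tau_0,\dots,\tau_j$.

Give mass $1/(n^2|\Omega_N|)$ to each quadruple $(\tau^+,x,f_*,f)$ with $f_*$ and $f$ off the cycle. Open with $f_*$ and with $f$, and let $\nu$ be the resulting measure on pairs of gluings. It is symmetric, and $m\nu$ dominates the mass of $(\tau_*,\tau_0)$. By \eqref{eq:bij} the quadruple is determined by $(\tau_*,x,f)$. The two gluings differ only on the edges of $\tau_*$ at $a$, $b$ and $f$, and each of these labels is uniform when $x$ and $f$ are. So Lemma \ref{lem:stable} shows that $|\rho(\tau_*)-\rho(\tau_0)|$ has integral $\preceq k/n$.

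Now let $1\le i\le K$. By Lemma \ref{lem:bounded} we may assume that $\tau_{i-1}\in\cG$. By the same lemma and \eqref{eq:spread}, the runs with given $\tau_{i-1}$ and given class $[u_i]$ have mass $\preceq|[u_i]|/(n|\Omega_N|)$. The search selects a given pair $(u,y)$ with probability at most $m/(n|[u_i]|)$. So each triple $(\tau_{i-1},u,y)$ has mass $\preceq1/(n^2|\Omega_N|)$.

By purity, $(u,y)$ is determined by $\tau_{i-1}$ and the pair $(a,b)$ at which the switching is made. Up to a factor $N^{o(1)}$, the mass of $(\tau_{i-1},\tau_i)$ is therefore dominated by the law of a uniform gluing and its switching at a uniform pair of labels. This law satisfies the hypotheses of Lemma \ref{lem:stable}. Hence $|\rho(\tau_{i-1})-\rho(\tau_i)|$ has integral $\preceq k/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:remove}]
We have already noted \eqref{eq:dom}. Lemma \ref{lem:mass} gives $\EE X-\EE\rho\preceq\theta_w$. By Lemmas \ref{lem:mass} and \ref{lem:variance},
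\[
\EE(\rho-1)^2=(\EE\rho^2-\EE\rho)+(1-\EE\rho)\preceq\theta_w.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:regular}, counting only regular cycles changes the law of $\bZ_{W,N}$ by $\preceq\delta$ in total variation. By Proposition \ref{prop:remove}, the regular counts satisfy the hypotheses of Proposition \ref{prop:criterion} with $\eta_{[w]}\preceq\theta_w$. Lemma \ref{lem:words}(b) now gives
\[
d_{mTV}(\bZ_{W,N},\bZ_W)\preceq\delta+\Big(\sum_{[w]\in W}\theta_w\Big)^{1/2}\preceq\sqrt{M_W/N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The vector $\bZ_{W,N}$ takes at most $|\Omega_N|\le(6N)^{3N}$ values. Since all means are at most $1$, no value of $\bZ_W$ has probability greater than $\exp(-\sum\lambda_{[w]})$. Hence
\[
d_{mTV}(\bZ_{W,N},\bZ_W)\ge1-\exp\Big(3N\log(6N)-\sum_{[w]\in W}\lambda_{[w]}\Big).
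\]
If $w$ is not a proper power, then $2\lambda_{[w]}$ is the number of conjugacy classes of $\Gamma$ represented in $[w]$. By the prime geodesic theorem for the modular group \cite{Sarnak}, the number of primitive hyperbolic conjugacy classes of length at most $\ell$ is asymptotic to $e^\ell/\ell$. In the first case the sum is therefore at least $(e^2/2-o(1))N\log N$, and $e^2/2>3$.

In the second case, let $r$ be the largest integer within the stated bound. The hyperbolic words of length $r$ alone contribute $(2^r-2)/(2r)\ge5N\log N$ for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
Let $W$ consist of all classes of word length at most $r$, now including the classes $[L^k]$, and take $T=2^{r/2+1}$. Count primitive faces as cycles too, and call a cycle regular if it visits no triangle twice. All words have length $O(\log N)$, so Lemma \ref{lem:words} still holds, with $\theta_w=|w|^2/n$.

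Only three points in the proof need attention. First, a regular cycle uses every edge once, so any representative $w$ will do, and there are at most $k^2$ forbidden pairs of times in Lemma \ref{lem:mass}. Second, the moment bound of Lemma \ref{lem:fix} also holds for $L^k$, because the graph $P$ in its proof has only $O(\log N)$ edges. Third, a cycle that is not regular has rank at least $2$, so its exploration has two collisions. This has probability $O(k^4/n^2)$ for each starting label, which gives Proposition \ref{prop:regular}.

The proof of Theorem \ref{thm:main} therefore applies to the regular counts. Summing over the classes of length $k$ gives $C_k$, with total Poisson mean $2^k/(2k)$. Finally, we may assume $r\ge3$ and condition on $C_1=C_2=0$. This event has probability bounded away from $0$, and it makes the graph a uniform simple cubic graph.
\end{proof}

\end{document}
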